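\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Def}{\mathrm{Def}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothability of normal crossing Fano threefolds]{A complete smoothability criterion for Fano threefolds with normal crossing singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D15, 14D06, 14J45.}

\begin{abstract}
We determine which Fano varieties of dimension at most three with normal crossing singularities are smoothable. With exactly one exception, they are those whose components can be merged step by step, and this is an explicit condition on the singular locus and on $T^1(X)$. We also show that in high dimensions these data do not determine smoothability.
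\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex Fano variety with normal crossing singularities. This paper decides, for $\dim X\leq 3$, when $X$ is \emph{smoothable}, that is, when it is the closed fiber of a flat projective family over $R=\CC[[t]]$ with smooth generic fiber. The total space may be singular. Such varieties appear as degenerate fibers of Mori fiber spaces over curves, and one would like to recognize them from the line bundle $L=T^1(X)$ on the singular locus $Z$.

Tziolas~\cite{Tz09} proved that $X$ is smoothable if $\dim X\leq 3$, $L$ is globally generated and $H^1(L)=0$. He later removed the bound on the dimension~\cite{Tz15}. Building on~\cite{Fr83,KN94}, he also showed that a smoothing with smooth total space exists exactly when $L$ is trivial. Felten, Filip and Ruddat~\cite{FFR21} smooth $X$ when $L$ has a section transversal to the strata, provided that there is also a transversal anticanonical divisor; see also~\cite[\S 13.8]{Fe23}. For general smoothings these conditions are only sufficient, and Tziolas asked whether global generation is necessary. It is far from necessary: $L$ can be antiample on a component of $Z$ (Example~\ref{ex}).

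We now describe the contents of the paper.

In section 3 we construct partial smoothings in every dimension. The components $X_1,\dots,X_r$ of $X$ are smooth, and their intersections, the \emph{strata}, are nonempty and connected (Lemma~\ref{simplex}). A section of a line bundle on a union of strata is \emph{transversal} if on each stratum its zero scheme is a smooth, possibly empty, divisor. Call $I\subset\{1,\dots,r\}$ \emph{admissible} if $|I|\geq2$ and $T^1(\bigcup_{i\in I}X_i)$ has a transversal section.

\begin{theorem}\label{merge}
If $I$ is admissible, the deformations of $X$ which preserve the components $X_j$, $j\notin I$, are unobstructed. The general one is a normal crossing Fano variety $X/I$ in which $\bigcup_{i\in I}X_i$ has become one smooth component.
\end{theorem}

We say that $X$ is \emph{smoothable in stages} if a sequence of operations $X\mapsto X/I$ leads to a smooth variety. Then $X$ is smoothable. In section 4 we find obstructions to smoothing a threefold, and in sections 5 and 6 we use them to prove the converse. This is our main result.

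\begin{theorem}\label{main}
A normal crossing Fano variety of dimension at most three is smoothable if and only if it is smoothable in stages, with exactly one exception. The exception is the union $X_\star$ of a fiber and the three divisors $x_i=0$ in
\[
\PP_{\PP^1}\bigl(\OO\, y\oplus\OO(2)x_1\oplus\OO(2)x_2\oplus\OO\, x_3\bigr).
\]
It deforms to the product of $\PP^1$ and a cubic surface, but it is not smoothable in stages.
\end{theorem}

The criterion is explicit. A singular threefold has $2\leq r\leq4$. If $r=3$, let $W$ be the triple curve, let $S_k=X_i\cap X_j$ for $\{i,j,k\}=\{1,2,3\}$, and put $L_k=L|_{S_k}$ and $n_k=(W^2)_{S_k}$.

\begin{theorem}\label{explicit}
Let $X$ be a normal crossing Fano threefold with $r$ components.
\begin{enumerate}
\item If $r=2$, then $X$ is smoothable if and only if $H^0(L)\neq0$ and $H^1(L)=0$.
\item If $r=3$, then $X$ is smoothable if and only if $L\cdot \Gamma\geq-1$ for every $(-1)$-curve $\Gamma\subset S_k$ disjoint from $W$ and, for some numbering, one of the following holds:
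\begin{enumerate}
\item $L_1,L_2,L_3$ are effective and $n_1+n_2+n_3\geq0$;
\item $L_1-W$ and $L_2-W$ are effective, $H^q(L_3)=0$ for all $q$, $n_2+n_3\geq0$ and $n_1+n_3\geq-1$;
\item $n_2+n_3=0$, and $L_1-W$, $L_2-bW$, $L_3+bW$ are effective for some $b\geq1$.
\end{enumerate}
\item If $r=4$, then $X$ is smoothable if and only if $L$ is nef, or $X/I$ satisfies (2) for some admissible pair $I$, or $X\cong X_\star$.
\end{enumerate}
\end{theorem}

The conditions in (3) can be read from the self-intersections of the triple curves (Remark~\ref{data}). So in dimension three smoothability depends only on $(Z,L)$. We give no necessary and sufficient criterion in dimension four or more. In section 7 we show that no criterion in terms of $(Z,L)$ can hold in all dimensions.

\begin{theorem}\label{high}
For every $n\geq470$ there are two normal crossing Fano $n$-folds, each with two components, which have the same singular locus $Z$, the same normal bundles of $Z$ and the same ample $T^1$, and exactly one of which is smoothable.
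\end{theorem}

\section{Preliminaries}

We work over $\CC$ and treat geometric generic fibers as complex varieties. Line bundles are written additively, and $A=-K_X$. The first lemma is known for simple normal crossings; see~\cite{Ma86,Fu14}.

\begin{lemma}\label{simplex}
The components of $X$ are smooth, and all their intersections are nonempty and connected.
\end{lemma}

\begin{proof}
For the moment let a stratum $V$ be the normalized closure of a connected component of the locus of some fixed multiplicity. Let $\partial V$ be the preimage of the locus of higher multiplicity. Then $V$ is smooth and $K_V+\partial V=-A$. If $Y'\subset Y$ are unions of images of strata, a computation with monomials shows that the ideal of $Y'$ in $Y$ has a filtration whose quotients are direct images of sheaves
\begin{equation}\label{filt}
\OO_V(-\partial V)=\OO_V(K_V+A).
\end{equation}
Taking $Y=X$ and using Kodaira vanishing, we see that every $Y'$ is connected. So there is a unique minimal stratum $W$. It is a Fano manifold, hence simply connected, and the $r$ branches of $X$ along it can be numbered consistently. The same argument for the pair $(V,\partial V)$ shows that the preimage of $W$ in each $V$ is connected. Thus the strata correspond bijectively to the nonempty sets of branches along $W$, which proves the lemma.
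\end{proof}

\begin{lemma}\label{vanish}
Let $Y'\subset Y$ be unions of strata, with $Y'$ possibly empty. If a line bundle $H$ on $Y$ is nef or has a transversal section, then $H^q(Y,\mathcal I_{Y'}\otimes H)=0$ for $q>0$.
\end{lemma}

\begin{proof}
Use~\eqref{filt} and Kodaira vanishing on $V$ and, in the second case, on the zero divisor in $V$.
\end{proof}

In particular $H^q(\OO_X)=0$ for $q>0$. Formal deformations of $X$ are therefore projective, and the Hilbert scheme of a high anticanonical embedding is versal at $X$. It follows that a limit of smoothable varieties is smoothable. We also use the vanishing $H^2(T_X)=0$, which holds for every normal crossing Fano variety~\cite[\S4]{Tz15}.

Let $S$ be a stratum of dimension two with $\partial S\neq0$. By Maeda's classification~\cite[\S3]{Ma86}, if $\partial S$ is reducible then it is a pair of lines in $\PP^2$, or a minimal section and a fiber in some $\FF_e$. If $\partial S=W$ is irreducible, there are two possibilities.
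\begin{itemize}
\item $S=\PP^2$ and $W$ is a line or a conic.
\item $S$ is ruled and $W$ is a section with $n=W^2\leq2$. It is a minimal section of $\FF_{-n}$ if $n\leq0$, it lies in $\FF_1$ if $n=1$, and it is the diagonal of $\FF_0$ if $n=2$.
\end{itemize}
In the ruled case $f$ denotes a fiber with $f\cdot W=1$; there are two such classes if $n=2$. A divisor which is nonnegative on $W$ and on every $f$ is effective. On $\FF_e$, a line bundle of degree at least $-1$ on a fiber and on a minimal section has no higher cohomology.

\begin{lemma}\label{bundle}
Let $S$ be smooth and projective with $H^1(\OO_S)=H^2(\OO_S)=0$. Let $E$ be a vector bundle of rank $k+1\geq3$, $N$ a line bundle, and $X\subset\PP(E)$ the divisor of a section $q\neq0$ of $\mathrm{Sym}^kE\otimes N$. Then every deformation of $X$, over an Artin ring or over $R$, comes from a deformation of $(S,E,q)$.
\end{lemma}

\begin{proof}
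Let $\pi\colon X\to S$ be the projection. Since $\OO(-k)$ and $\OO(1-k)$ are acyclic on $\PP^k$, we have $R\pi_*\OO_X=\OO_S$ and $R\pi_*\OO_X(1)=E$. In particular $\OO_X(1)$ lifts to every infinitesimal deformation. Taking direct images, as in~\cite{Wa76}, gives deformations of $S$ and $E$ and embeds the deformation of $X$ in the projective bundle as a relative divisor. Its class is the unique lifting of the class of $X$. Over $R$, apply Grothendieck's existence theorem.
\end{proof}

\section{Partial smoothings}

For $I\subset\{1,\dots,r\}$ let $L_I\subset L$ be the product of $L$ with the ideal of $\bigcup_{j\notin I}X_j$. Write $x^I$ and $x^{I^c}$ for the products of the local equations of the components in $I$ and outside $I$. Multiplication by $x^{I^c}$ identifies $T^1(\bigcup_{i\in I}X_i)$ with $L_I$.

\begin{proof}[Proof of Theorem~\ref{merge}]
Let $\Def_I$ be the functor of deformations of $X$ together with flat liftings of the $X_j$, $j\notin I$. Such a lifting is determined by its restriction to the smooth locus of $X$, so it is unique. Hence $\Def_I$ is a closed subfunctor of $\Def(X)$. It has an algebraic versal family, given by a flag Hilbert scheme. Its members are the deformations which are locally of the form $x^{I^c}(x^I-g)=0$.

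For a small extension, the isomorphism classes of local liftings of a given deformation form a torsor under $L$. By the local form, those in $\Def_I$ form a torsor under $L_I$. Since $H^1(L_I)=0$ by Lemma~\ref{vanish}, this torsor has a section. Since $H^2(T_X)=0$, every section comes from a global lifting. Thus $\Def_I$ is smooth, and a transversal section of $L_I$ is the first order term of a member over $R$.

Locally this member is $x^{I^c}(x^I-tg)=0$, where $g$ represents the section. At a point which lies on at least two components in $I$, transversality says that $g$ is either a unit or a coordinate independent of $t$ and the $x_i$. So on the generic fiber $x^I=tg$ is smooth and has normal crossings with the other components. At the remaining points this is clear. These properties are open, so they hold for the general member.
\end{proof}

For $I=\emptyset$ the same argument shows that locally trivial deformations are unobstructed.

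\section{Obstructions}

In this section $\dim X=3$, $r\leq3$, and $\mathcal X$ is a smoothing of $X$ over $R$. Locally, and formally in $t$, it is a hypersurface $F=0$ in a polydisc of dimension four. At a point of $Z$ two such presentations differ by a change of coordinates and a unit factor. Let $\mathcal Z$ be the relative singular scheme, defined by $F$ and its partial derivatives over $R$. Its closed fiber is $Z$, and $T^1(\mathcal X/R)$ is a line bundle on it which extends $L$. Because the generic fiber is smooth, $t$ is nilpotent on $\mathcal Z$.

Let $V\subset Z$ be a smooth subvariety. A flat lifting $V'$ of $V$ lies in $\mathcal Z$ if and only if $F\in \mathcal I_{V'}^2$. Put
\[
\mathcal Q_V=L/\mathcal I_V^2L,\qquad \mathcal K_V=\mathcal Hom(\mathcal I_{V/Z},\OO_V).
\]
Locally $\mathcal K_V$ is the kernel of the Hessian of $F|_{t=0}$ on the normal bundle of $V$ in the polydisc. Suppose that $V$ has been lifted inside $\mathcal Z$ over an Artin $R$-algebra, and consider a small extension with kernel $\mathfrak n$. Extend the lifting locally to some $V'$ in the polydisc. The class of $F$ modulo $\mathcal I_{V'}^2$ lies in $\mathfrak n\otimes\OO/\mathcal I_V^2$, and moving $V'$ changes it by derivatives of $F|_{t=0}$. We obtain an \emph{obstruction} in $H^0(\mathcal Q_V)\otimes\mathfrak n$. If it vanishes, the local extensions inside $\mathcal Z$ form a torsor under $\mathcal K_V\otimes\mathfrak n$.

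If $\mathcal K_V=0$, liftings are unique. There is then a largest $\alpha$ such that $V$ lifts over $R/t^\alpha$, and we call the resulting nonzero section of $\mathcal Q_V$ the \emph{first obstruction} of $V$. If $r=2$ and $V=Z$, it is a nonzero section of $L$.

If $r=3$, then $W\cong\PP^1$ and $\ell:=L\cdot W=n_1+n_2+n_3$. Near a point of $W$, changing coordinates order by order in $t$ gives the normal form
\begin{equation}\label{normal}
F=x_1x_2x_3-h,\qquad h=h_0+\sum_{i=1}^3\phi_i(x_i),\qquad\phi_i(x_i)=\sum_{j\geq1}h_{ij}x_i^j.
\end{equation}
Here $X_i=\{x_i=0\}$, and $h_0,h_{ij}$ are functions of $t$ and of a coordinate on $W$, all divisible by $t$.

\begin{lemma}\label{weights}
If $r=3$, then $n_1,n_2,n_3$ are not all negative.
\end{lemma}

\begin{proof}
Suppose that they are. Give $x_i$ the weight $w_i=-n_i$, and let $\mathcal F\subset\OO_X$ be the ideal generated by the monomials of weight at least $w=w_1+w_2+w_3$. The sheaf $L/\mathcal FL$ is filtered by the line bundles on $W$ generated by the $x_i^j$ with $jw_i<w$. They have degree $jw_i-w<0$, so $H^0(L/\mathcal FL)=0$.

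Cover $W$ by charts~\eqref{normal}, and let $h^{(j)}$ be the coefficient of $t^j$ in $h$. Since $F\notin(x_1,x_2,x_3)^2$, there is a least $k$ such that, in some chart, $h^{(k)}$ has a term of weight less than $w$. We get a contradiction by showing that the classes of the $h^{(k)}$ in $L/\mathcal FL$ glue.

On an overlap we have $F'=uF$ and $x_i'\equiv u_ix_i \bmod t$, with units $u,u_i$. Suppose that $1\leq j\leq k$ and that each $x_i'$ has weight at least $w_i$ modulo $t^j$. Let $\xi_i$ be the part of weight less than $w_i$ in its coefficient of $t^j$. Comparing coefficients of $t^j$ gives, modulo terms of weight at least $w$,
\[
\xi_1u_2u_3x_2x_3+\xi_2u_1u_3x_1x_3+\xi_3u_1u_2x_1x_2\equiv h'^{(j)}-u|_{t=0}\,h^{(j)}.
\]
If $j<k$ the right side is zero. As $\xi_i$ does not involve $x_i$, the terms of least weight on the left cannot cancel, so all $\xi_i$ vanish. By induction we reach $j=k$, where the congruence says that the classes agree.
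\end{proof}

Now suppose that $L_3$ is not effective. For $V=S_3$ we have $\mathcal K_V=0$ and an exact sequence
\[
0\to\OO_W(n_2+n_3)\oplus\OO_W(n_1+n_3)\to\mathcal Q_V\to L_3\to0,
\]
whose first term is generated by $x_1$ and $x_2$. So the first obstruction of $S_3$ is a section $g=(g_1,g_2)$ of the first term. In a chart it is, up to sign, the coefficient of $t^\alpha$ in $(h_{11},h_{21})$. We number the components so that $g_1\neq0$. In particular $n_2+n_3\geq0$.

\begin{lemma}\label{poles}
If $L_3$ is not effective, then $L_1-W$, $L_2-bW$ and $L_3+bW$ are effective for some $b\geq1$. If $g_2\neq0$, one can take $b=1$.
\end{lemma}

\begin{proof}
The first obstruction of $S_k\setminus W$ is a nonzero section $\bar c_k$ of $L_k$ over $S_k\setminus W$. In a chart, let $c_k$ be the critical value of $-F$ in the two variables other than $x_k$, on the set $x_k\neq0$. Then $\bar c_k$ is, up to sign, the leading coefficient of $c_k$ in $t$. Let $v$ denote the order in $t$, so that $v(h_{11})=\alpha\leq v(h_{21})$.

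If $\phi_2=0$, then $c_3=h_0+\phi_3$. Otherwise put
\[
\mu=\min_j\,\bigl(v(h_{2j})+j\alpha\bigr)\geq2\alpha,\qquad\lambda=\mu-\alpha .
\]
Substitute $x_1=t^\lambda\xi$ and $x_2=h_{11}/x_3+t^\lambda\eta$. Since $\phi_2'(h_{11}/x_3)=t^\lambda\gamma$ for some $\gamma$ with $v(\gamma)\geq0$, we get
\[
-F\equiv h_0+\phi_3(x_3)+\phi_2(h_{11}/x_3)+t^{2\lambda}\eta(\gamma-x_3\xi)\pmod{t^{2\lambda+1}}.
\]
The last term has critical value zero, and $2\lambda\geq\mu$. Hence
\[
c_3\equiv h_0+\phi_3(x_3)+\phi_2(h_{11}/x_3)\pmod{t^{\mu+1}}.
\]
The three terms involve different powers of $x_3$, and the last has order $\mu$. So $\bar c_3$ is meromorphic along $W$. As $L_3$ is not effective, it has a pole there, of some order $b\geq1$. It follows that $\phi_2\neq0$, that $v(h_0),v(\phi_3)\geq\mu$, and that $b$ is the largest $j$ attaining the minimum $\mu$. If $g_2\neq0$ then $\mu=2\alpha$ and $b=1$.

Modulo $t^\mu$ we now have $h=\phi_1+\phi_2$, and so $c_1\equiv\phi_1$ and $c_2\equiv\phi_2$. Both have order less than $\mu$. Therefore $\bar c_1$ is divisible by $x_1$. For $j<b$ we have $v(h_{2j})\geq\mu-j\alpha>v(h_{2b})$, so $\bar c_2$ is divisible by $x_2^b$.
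\end{proof}

A \emph{line} is a curve $\Gamma$ with $A\cdot\Gamma=1$ on a component $S$ of $Z$; we only consider smooth rational ones. Put $m=\Gamma\cdot\partial S$. Then $\Gamma^2=m-1$, and $m\leq2$ by the list in section 2.

\begin{lemma}\label{lines}
Let $\Gamma$ be a line with $L\cdot\Gamma\leq-2$. Then $m>0$. If $\Gamma\subset S_3$, then $L_3$ is not effective and $g$ does not vanish on the scheme $\Gamma\cap W$.
\end{lemma}

\begin{proof}
We have $\mathcal K_\Gamma=N_{\Gamma/S}$, so $h^0(\mathcal K_\Gamma)=m$ and $H^1(\mathcal K_\Gamma)=0$. The sheaf $\mathcal Q_\Gamma$ maps onto the restriction of $L$ to the divisor $2\Gamma\subset S$, which has no sections. The kernel is $\OO_{\Gamma\cap W}x_1\oplus\OO_{\Gamma\cap W}x_2$. Thus $h^0(\mathcal Q_\Gamma)=2m$. If $m=0$, then $\Gamma$ lifts inside $\mathcal Z$ to all orders, which is impossible. So $m>0$, $\Gamma$ is nef, and $L_3$ is not effective.

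Let $\mathcal H$ be the relative Hilbert scheme of $\mathcal Z$. Its complete local ring at $\Gamma$ is $\Lambda/\fa$, where $\Lambda=R[[z_1,\dots,z_m]]$ has maximal ideal $\fm$. The obstruction to lifting the universal curve to $\Lambda/\fm\fa$ is an element $\theta\in H^0(\mathcal Q_\Gamma)\otimes\fa/\fm\fa$. It is the only obstruction, so its components $\theta_1,\dots,\theta_{2m}$ generate $\fa$.

\textbf{Step 1.} We show that $\theta$ is isotropic for a nondegenerate quadratic form. (Local models of this shape are familiar from sheaves on Calabi--Yau fourfolds~\cite{OT23}.) Extend the universal curve locally over $\Lambda$ in the polydisc, and expand $F$ in normal coordinates $x_1,x_2,\zeta$:
\[
F=c+b_1x_1+b_2x_2+b_3\zeta+\cdots,\qquad c,b_i\in\fa\OO .
\]
Modulo $\fm$ the quadratic term is $x_3x_1x_2$, where $x_3$ is a unit away from $W$. Modulo $\fa^2$, the function $c$ does not depend on the extension, and it defines a section of $T^1(\mathcal X/R)\otimes\fa/\fa^2$ on the universal curve. Since $L\cdot\Gamma<0$, we get $c\in\fa^2\OO$. Since $\theta$ maps to zero in $L|_{2\Gamma}$, we get $b_3\in\fm\fa\OO$.

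Away from $W$ the extension can be chosen so that all $b_i\in\fm\fa\OO$. Two such choices differ by a displacement in $\fa$ whose first two components lie in $\fm\fa$, so they give the same $c$ modulo $\fm\fa^2$. This defines a section of $L\otimes\fa^2/\fm\fa^2$ on $\Gamma\setminus W$. Completing the square shows that near $W$, in terms of an arbitrary extension, it equals $c-b_1b_2/x_3$. As $L\cdot\Gamma\leq-2$, there is $\omega\in H^0(K_\Gamma-L|_\Gamma)$ with no zero on $W$. The residue theorem gives
\[
\sum_{P\in\Gamma\cap W}\mathrm{Res}_P\,\frac{b_1b_2\,\omega}{x_3}=0\quad\text{in }\fa^2/\fm\fa^2 .
\]
The left side is the value at $\theta$ of a nondegenerate quadratic form on $H^0(\mathcal Q_\Gamma)$. An element of $\fm\fa^2$ is a quadratic form in the $\theta_i$ with coefficients in $\fm$. So a nondegenerate form over $\Lambda$ vanishes at $\theta$. After a linear change of generators, $\theta_1\theta_2=0$ if $m=1$, and $\theta_1\theta_4=\theta_2\theta_3$ if $m=2$.

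\textbf{Step 2.} The surface $S_3$ lifts inside $\mathcal Z$ over $R/t^\alpha$. The lines in this lifting form a subscheme of $\mathcal H$ which is smooth of relative dimension $m$ over $R/t^\alpha$. Hence $\fa=t^\alpha\fa'$. The ideal $\fa'$ is proper if and only if $\Gamma$ lifts over $R/t^{\alpha+1}$. The obstruction to this is the image of $g$ in $\mathcal Q_\Gamma$, which is $g|_{\Gamma\cap W}$. The same holds at every member of $|\Gamma|$. Since $g\neq0$, the support of $t^\alpha\OO_{\mathcal H}$ contains only finitely many of these members.

Suppose that $g$ vanishes on $\Gamma\cap W$. Then $\fa'$ is proper, and $\Lambda/(\fa',t)$ has finite length. The generators $\theta_i/t^\alpha$ of $\fa'$ satisfy the relation of Step 1, and $\Lambda$ is factorial. So $\fa'$ is principal if $m=1$, and it is a product of two ideals with two generators each if $m=2$. In both cases $\dim\Lambda/\fa'\geq1$. Therefore $t$ is not nilpotent in $\Lambda/\fa$, although it is nilpotent on $\mathcal Z$. This is a contradiction.
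\end{proof}

\section{Smoothings of threefolds with two or three components}

\subsection{The double points case}

\begin{proposition}\label{two}
If $\dim X=3$ and $r=2$, the following are equivalent:
\begin{enumerate}
\item $X$ is smoothable;
\item $L$ is effective and $L\cdot \Gamma\geq-1$ for every $(-1)$-curve $\Gamma$ on $Z$;
\item $L$ has a transversal section;
\item $H^0(L)\neq0$ and $H^1(L)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first obstruction of $Z$ and Lemma~\ref{lines} show that (1) implies (2). By Theorem~\ref{merge} and Lemma~\ref{vanish}, (3) implies (1) and (4). If $L$ is effective and $L\cdot \Gamma\leq-2$, then $L-\Gamma$ is effective on the del Pezzo surface $Z$. So $H^2(L-\Gamma)=0$, and $H^1(L)$ maps onto $H^1(L|_\Gamma)\neq0$. Thus (4) implies (2).

Assume (2), and let $\Gamma_1,\dots,\Gamma_k$ be the $(-1)$-curves on which $L$ is negative. The sum of two distinct $(-1)$-curves that meet is nef. So the $\Gamma_i$ are disjoint, and $D=L-\sum \Gamma_i$ is effective and orthogonal to them. For the same reason $D$ is nonnegative on every $(-1)$-curve meeting some $\Gamma_i$. Hence $D$ is nef. A nef divisor on a del Pezzo surface is base point free, except for $-K_Z$ in degree one. In that case $k=0$ and the general member is smooth. Either way (3) follows.
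\end{proof}

\subsection{The triple points case}

\begin{proposition}\label{three}
Let $\dim X=3$ and $r=3$. If $X$ is smoothable, the conditions of Theorem~\ref{explicit}(2) hold. If they hold, $X$ is smoothable in stages.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Suppose that $X$ is smoothable. The condition on $(-1)$-curves follows from Lemma~\ref{lines}. If all $L_k$ are effective, then $\ell<0$ would force all $n_k<0$. So (a) holds by Lemma~\ref{weights}.

Otherwise we are in the situation of Lemma~\ref{poles}, and $e=n_2+n_3\geq0$. If $e=0$ we have (c). Let $e>0$. If $\ell<0$, then $n_2<0$ because $L_2$ is effective, and so $n_3\geq2$. If $\ell\geq0$, then $S_3$ is ruled because $L_3$ is not effective. Thus either $S_3$ is ruled and $L\cdot f<0$ for some $f$, or $S_3=\PP^2$, $W$ is a conic and $\deg L_3<0$. In the latter case $e$ is even, since $n_2$ is the degree on $W$ of the normal bundle of $S_3$ in $X_1$. To obtain (b) it suffices to show that $n_1+n_3\geq-1$, and that $L\cdot f\geq-1$ or $\deg L_3\geq-2$ respectively.

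If $g_2\neq0$, then $n_1+n_3\geq0$ and $L_3+W$ is effective, which suffices. Suppose that $g_2=0$. Since $g_1$ has $e$ zeros, each family of lines meeting $W$ has a member $\Gamma$ with $g|_{\Gamma\cap W}=0$. By Lemma~\ref{lines}, $L\cdot\Gamma\geq-1$ for all lines in $S_3$. When $n_3\geq2$ the curve $W$ is equivalent to a sum of two lines, so in every case $\ell\geq-2$. Now $n_1+n_3=\ell-n_2=(L_2-W)\cdot W$. This is at least $-1$ if $n_2<0$. It is nonnegative if $n_2\geq0$, because $L_2-W$ is effective.

\textbf{Step 2.} Suppose that the conditions hold. Call a divisor on $S_k$ \emph{good} if it is effective, nonnegative on $W$, and at least $-1$ on any $(-1)$-curve disjoint from $W$. By the list in section 2, a good divisor is base point free or is the sum of the $(-1)$-curve of $\FF_1$ and a pullback from $\PP^2$. So it has a transversal section and Lemma~\ref{vanish} applies to it.

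In case (a) all $L_k$ are good, so the maps $H^0(L_k)\to H^0(L|_W)$ are onto. Hence so are the maps $H^0(L)\to H^0(L_k)$, and a general section of $L$ is transversal.

In cases (b) and (c) let $I=\{2,3\}$. Then $L_I=L_1-W$ is good, so $I$ is admissible. Take the family over $R$ constructed in section 3. Its two components meet in a flat family $\mathcal S$ with closed fiber $S_2\cup S_3$, and the relative $T^1$ restricts to a line bundle $\mathcal L$ on $\mathcal S$. By Proposition~\ref{two} and semicontinuity, it is enough to find a line bundle on $\mathcal S$ which agrees with $\mathcal L$ on the generic fiber, and which has sections but no higher cohomology on $S_2\cup S_3$.

In case (b) take $\mathcal L$. Its cohomology on $S_2\cup S_3$ is that of $L_2-W$. This divisor is good if $n_1+n_3\geq0$. Otherwise it is effective of degree $-1$ on $W$, which is then the minimal section, and again it has no higher cohomology. In case (c) the section of $L_I$ has no zero on $W$, so $\mathcal S$ is regular. Take $\mathcal L(bS_2)$, which restricts to $L_2-bW$ and $L_3+bW$. Their common degree on $W$ is nonnegative, because $W$ is nef on one of the two surfaces. So both are good, and Lemma~\ref{vanish} gives the claim.
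\end{proof}

The conditions in Propositions~\ref{two} and~\ref{three} are constant in locally trivial families of Fano threefolds. So in dimension three $X/I$ may be taken to be any member of the family of Theorem~\ref{merge} which has normal crossings and in which the components in $I$ have been merged.

\section{Smoothings of threefolds with four components}

Let $\dim X=3$ and $r=4$. Let $p$ be the quadruple point, $C_i=\bigcap_{j\neq i}X_j$, and $S_{ij}$ the double surface containing $C_i$ and $C_j$. Define a matrix $a$ by $a_{ii}=1$ and $a_{ij}=(C_i^2)_{S_{ij}}$. Then $d_i:=L\cdot C_i=\sum_ja_{ij}$. For $i\neq j$, either $S_{ij}=\PP^2$ and $a_{ij}=a_{ji}=1$, or one of $a_{ij},a_{ji}$ is zero and the other is nonpositive. In the first case $C_i$ and $C_j$ are equivalent on $S_{ij}$, so rows $i$ and $j$ agree. Hence $a_{ij}=1$ is an equivalence relation. We call its classes \emph{blocks}. A block is \emph{free} if its rows have no negative entry.

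We use the theorem of Loginov and Moraga~\cite[Theorems 1.1 and 5.1]{LM22}: each $(X_i,\partial X_i)$ is a toric pair, the cone of curves of $X_i$ is generated by the three curves $C_j$ in it, and one of these has nef normal bundle.

\begin{lemma}\label{torus}
The matrix $a$ determines $X$. The torus $T=\mathbb G_m^4$ acts on $X$, and $p$ has an invariant neighborhood $U=\{x_1x_2x_3x_4=0\}\subset\mathbb A^4$. Moreover $H^1(T_X)=0$.
\end{lemma}

\begin{proof}
The invariant prime divisors of $X_i$ outside $\partial X_i$ form a basis of $\mathrm{Pic}(X_i)$, and each $C_j$ meets exactly one of them, with intersection number one. So they are nef and correspond to the blocks other than $\{i\}$. Gluing, with the isomorphisms normalized at $p$, gives for each block $B$ a nef line bundle on $X$ of degree one on $C_j$ for $j\in B$ and zero on the other $C_j$. By Lemma~\ref{vanish} it has a section $y_B$ with $y_B(p)\neq0$.

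In the Cox ring of $X_i$, the section $y_B$ is a nonzero multiple of the corresponding variable, plus terms involving the variables of $\partial X_i$. Replacing these variables by the $y_B$ is a graded automorphism. We may thus assume that the divisors $y_B=0$ are invariant. Their complement in $X_i$ is $\mathbb A^3$, with coordinates $x_j$ which are determined up to scalars by their divisors. Once normalized on the $C_j$, these coordinates agree on the intersections of the components. This gives $U$ and the action. The fans, and hence $X$, are determined by $a$.

In particular the versal family of locally trivial deformations, which has a smooth base, lies in a single orbit of the projective linear group. Its Kodaira--Spencer map is therefore zero, and $H^1(T_X)=0$.
\end{proof}

The monomials $x^m$ in at most two variables form a basis of $H^0(U,L)$. If $m$ is supported in $\{i,j\}$ and $i\in B$, then on $S_{ij}$
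\begin{equation}\label{order}
\mathrm{ord}_{\{y_B=0\}}(x^m)=d_i-(am)_i ,
\end{equation}
as one sees by intersecting the divisor of this section with $C_i$.

\begin{remark}\label{data}
A transversal section does not vanish at $p$, and a nef line bundle on a toric stratum is globally generated. With Lemma~\ref{vanish} this shows that $I$ is admissible if and only if $L_I$ is nef, that is,
\[
\textstyle\sum_{j\in I}a_{kj}\geq0\quad\text{whenever }|I\setminus\{k\}|\geq2 .
\]
In particular $X$ is smoothable in stages if $L$ is nef. For a pair $I=\{i,j\}$, the triple curve $W$ of $X/I$ is a smoothing of $C_i\cup C_j$. The double surfaces are deformations of $S_{ij}$ and of $S_{ik}\cup S_{jk}$, $k\notin I$, and on them $W^2$ equals $2+a_{ij}+a_{ji}$ and $a_{ik}+a_{jk}$ respectively. All intersection numbers of $A$, $L$ and $W$ can be computed on $X$ in the same way. By the list in section 2, they determine the double surfaces of $X/I$ and the class of $L$ on them.
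\end{remark}

\begin{proposition}\label{nonfree}
Suppose that $X$ is smoothable, $L$ is not nef, and no block with more than one element is free. Then $X/I$ is smoothable for some admissible pair $I$.
\end{proposition}

\begin{proof}
Of two blocks of size two, one would be free. So there is at most one block $B$ with more than one element; put $B=\emptyset$ if there is none. Number the components so that $a_{i4}<0$ for $i\in B$.

Let $\Sigma$ be the set of $m$ for which $x^m$ extends to a nonzero section of $L$. These sections form a basis of the tangent space $H^0(L)$ of $\Def(X)$. By Rim's theorem~\cite{Ri80}, the action of the reductive group $T$ extends to the miniversal deformation. Its base has coordinates $t_m$, $m\in\Sigma$, of weights $\mathbf 1-m$, where $\mathbf 1=(1,1,1,1)$. Over $U$ the family is $x_1x_2x_3x_4=\sum h_mx^m$, with $h_m$ of weight $\mathbf 1-m$.

Let $M$ be a reduced irreducible component of the base with smooth generic fiber. It is invariant. Some $t_m$ with $m_4=0$ is nonzero on $M$. Otherwise the weights show that $x_4$ divides the equation over $M$, and all fibers are singular. If $|B|=3$, then $d_4=1$, so $d_i<0$ for $i\in B$, and there is no such $m$. Thus $|B|\leq2$ and all $d_i\leq1$.

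We claim that each $x^m$ with $m\in\Sigma$ is squarefree or equals $x_i^2x_4$ with $i\in B$. If $m$ is supported in one block, \eqref{order} gives $|m|\leq1$. Otherwise its support is $\{i,j\}$ with $a_{ji}=0$. Then $m_j=1$ and $m_i\leq\sum_{k\neq j}a_{ik}$, and the claim follows. In particular the entries of each weight have positive sum.

So the weights of the coordinates which are nonzero on $M$ span a pointed cone. It has an extremal ray with positive fourth entry. This ray is spanned by the weight of a unique coordinate $t_m$, and $x^m$ is squarefree with $m_4=0$. On $M$, every function with weight on this ray is a multiple of a power of $t_m$, and no such power vanishes. Hence $M$ contains the $t_m$-axis.

Let $I\ni4$ be the complement of the support of $m$. Then $|I|\in\{2,3\}$, since $m=0$ would make $L$ nef. Regard $x^m$ as a section of $L_I$. It has no zero in $U$. By~\eqref{order} its order along the divisor at infinity which meets $C_j$ is $\sum_{k\in I}a_{jk}$. This is at most one, and at most zero if $j\notin I$. Every $S_{jk}$ in the support of $L_I$ has $j\notin I$ or $k\notin I$. So the zero divisor on it is empty or a single reduced invariant curve not through $p$, and the section is transversal.

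Now $\Def_I$ is smooth, invariant and tangent to the $t_m$-axis. The axis is the fixed locus of the kernel of the character $\mathbf 1-m$, so $\Def_I$ contains it. By section 3 the generic fiber over the axis is a variety $X/I$. It lies over $M$, so it is smoothable.

If $|I|=3$ and $j\notin I$, choose $k\in I$ such that $C_k$ has nef normal bundle in $X_j$. Then $k\notin B$, so $a_{jk}\leq0$. By Remark~\ref{data} the pair $I'=I\setminus\{k\}$ is admissible. Since $\Def_{I'}\subset\Def_I$, the variety $X/I'$ is a limit of varieties $X/I$ and is smoothable.
\end{proof}

Suppose now that $B=\{1,\dots,k\}$ is free and $k\geq2$. If $k=4$ then $L$ is nef, so let $k\leq3$. Put $S=\bigcap_{i\in B}X_i$. Define nef line bundles $M_i$ on $S$ by $M_i\cdot C_j=-a_{ji}$ for $j\notin B$, and let
\[
E=\OO_S\,y\oplus\bigoplus_{i\in B}M_i\,x_i,\qquad N=\partial S-\sum_{i\in B}M_i .
\]
Let $q\in H^0(\mathrm{Sym}^kE\otimes N)$ be the product of the $x_i$ and the equation of $\partial S$. Its divisor in $\PP(E)$ is a normal crossing Fano threefold with matrix $a$, so it is $X$. The anticanonical class is $\OO(1)-K_S-\partial S$. By Lemma~\ref{bundle}, $\Def(X)$ is smooth in each of the two cases
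\begin{gather}
H^1(T_S)=H^1(\mathcal End\,E)=0,\label{rigid}\\
H^2(T_S)=H^2(\mathcal End\,E)=H^1(\mathrm{Sym}^kE\otimes N)=0.\label{unob}
\end{gather}
The pair $\{3,4\}$ is admissible. So in these cases, if $X$ is smoothable then so is $X/\{3,4\}$. Below, $X'\subset\PP_{S'}(E')$ is the geometric generic fiber of a smoothing, and $q'$ is its equation.

\begin{proposition}\label{cubic}
Let $k=3$, so that $S=\PP^1$, and let $\nu_1\geq\nu_2\geq\nu_3$ be the degrees of the $M_i$. If $X$ is smoothable, then \eqref{unob} holds or $(\nu_1,\nu_2,\nu_3)$ is $(2,1,1)$, $(3,1,0)$ or $(2,2,0)$.
\end{proposition}

\begin{proof}
Put $\nu=\sum\nu_i$, so that $N=\OO(1-\nu)$. If $\nu\leq2$ then \eqref{unob} holds. Let $\nu\geq3$. Write $E'=\bigoplus\OO(b_i)z_i$, where $0\leq b_0\leq\dots\leq b_3$ by semicontinuity. The coefficient of $z_iz_jz_l$ in $q'$ has degree $b_i+b_j+b_l+1-\nu$. Smoothness along $z_1=z_2=z_3=0$ requires some $z_0^2z_i$ to occur, so $b_1+b_2\leq b_0+1$. If $b_0=0$, then $b_1=0$, $b_2\leq1$ and $b_3\geq2$. Modulo $(z_2,z_3)^2$ the equation is then $z_3$ times a quadratic form in $z_0,z_1$, and $X'$ is singular at the zeros of this form on $z_2=z_3=0$. So $b_0=b_1=b_2=1$. Also $b_3=1$, or else $z_3$ divides $q'$. Thus $\nu=4$ and $E'(-1)$ is trivial. It remains to exclude $(4,0,0)$.

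In that case $E(-1)=\OO(3)x\oplus\OO(-1)^3$. The subbundle $\OO(-1)^3$ lifts to the deformation over $R$. Let $s$ be a coordinate on $\PP^1$ vanishing at $\partial S$. The deformed bundle has a frame $x,u_1,u_2,u_3$ over $\mathbb A^1$ and a frame $s^3x',u_i/s$ at infinity, where
\[
x'=x+\theta,\qquad\theta=\theta_1/s+\theta_2/s^2+\theta_3/s^3 .
\]
The $\theta_i\in tR[u]$ are linear forms. They are independent because $E'(-1)$ is trivial. Let $J$ be the ideal they generate. Write the equation of the family as $\sum f_jx^j=\sum f'_jx'^j$. The $f_j$ are polynomials in $s$, and $\deg_sf'_j\leq4j-3$. Modulo $J$ we have $f_1\equiv f_1'$, so $f_1\equiv P+Qs$ with quadratic forms $P,Q\in R[u]$. Here $Q\bmod t$ has rank two, since the closed fiber is $sx_1x_2x_3=0$. The coefficients of $s^{-1}$ and $s^{-2}$ in $f_0'\equiv f_0-f_1\theta\pmod{J^2}$ vanish. So $P\theta_1+Q\theta_2$ and $P\theta_2+Q\theta_3$ lie in $J^2$, and
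\[
Q\kappa\in J^3,\qquad\kappa=\theta_2^2-\theta_1\theta_3 .
\]
Choose the $u_i$ so that the $\theta_i$ span the same module as $v_i=t^{e_i}u_i$, with $1\leq e_1\leq e_2\leq e_3$. Let $w$ be the monomial valuation with $w(t)=1$, $w(u_1)=e_2-e_1$ and $w(u_2)=w(u_3)=0$. Then $w(J^3)\geq3e_2$. We have $w(Q)\leq e_2-e_1$, because $Q\bmod t$ is not a multiple of $u_1^2$. As a form in the $v_i$, $\kappa$ is nondegenerate modulo $t$, so it does not vanish on the plane $v_3=0$. Hence $w(\kappa)\leq2e_2$. This gives $w(Q\kappa)<3e_2$, a contradiction.
\end{proof}

If $k=2$, write $M_i=(\alpha_i,\beta_i)$ for the degrees of $M_i$ on $C_3$ and $C_4$.

\begin{proposition}\label{conic}
Let $k=2$. If $X$ is smoothable, then \eqref{rigid} or \eqref{unob} holds, or else $S=\FF_0$ and, after renumbering, one of the following holds:
\begin{enumerate}
\item $M_1=(\alpha_1,2)$ and $M_2=(1,1)$, with $\alpha_1\leq2$;
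\item $M_1=(0,2)$ and $M_2=(\alpha_2,1)$, with $\alpha_2\leq3$;
\item $M_1=(\alpha_1,3)$ and $M_2=(\alpha_2,0)$, with $(\alpha_1,\alpha_2)$ equal to $(0,0)$, $(0,2)$, $(1,1)$ or $(1,2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $S=\PP^2$ then \eqref{rigid} holds. Let $S=\FF_e$, with minimal section $C_3$ and fiber $C_4$. Put $\alpha=\alpha_1+\alpha_2$ and $\beta=\beta_1+\beta_2$.

\textbf{Step 1.} The discriminant $D$ of $q'$ has class $3\,\partial S-M_1-M_2$. Since $X'$ is smooth, $D$ is a reduced divisor, as one sees by diagonalizing $q'$ at the generic point of a curve. We have $S'=\FF_{e-2j}$ for some $0\leq j\leq e/2$, with minimal section $\sigma\equiv C_3+jC_4$. The inequalities $D\cdot C_4\geq0$ and $D\cdot\sigma\geq\sigma^2$ read $\beta\leq3$ and $\alpha+j\beta\leq3-2e+j$. For $e=1$ we also have $D\cdot(C_3+C_4)\geq0$. The possibilities are therefore
\[
e=0,\ \alpha,\beta\leq3;\qquad e=1,\ \alpha\leq1,\ \alpha+\beta\leq3;\qquad e=2,\ \alpha=\beta=0 .
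\]
Suppose that $\alpha\leq2-e$ and $\beta\leq2$. Then $N$ has degree at least $-1$ on $C_3$ and $C_4$, so $H^1(\mathrm{Sym}^2E\otimes N)=0$. By Serre duality \eqref{unob} holds unless $e\leq1$ and $\{M_1,M_2\}=\{-K_S,0\}$, and in that case \eqref{rigid} holds. If $e=1$ and $\beta=3$, the $M_i$ are pulled back from $\PP^2$ and again \eqref{rigid} holds. After renumbering, we are left with $e=0$, $\alpha\leq3$, and $(\beta_1,\beta_2)=(2,1)$ or $(3,0)$.

\textbf{Step 2.} Put $\epsilon=\mathrm{ch}_2(E)=\alpha_1\beta_1+\alpha_2\beta_2$. Adding the contributions of the four components gives $A^3=30+4\alpha+2\epsilon$. The divisor $D$ consists of $3-\alpha$ disjoint curves of class $C_4$, so $q'$ has rank at least two everywhere.

On a curve of class $C_4$ write $E'=\bigoplus\OO(b_i)z_i$. By semicontinuity $b_i\geq0$, and the coefficient of $z_iz_j$ has degree $b_i+b_j-2$. The rank condition leaves three cases for the preimage of the curve in $X'$.
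\begin{itemize}
\item Type $(1,1,1)$: it is $\FF_0$, or two copies of $\FF_0$.
\item Type $(0,1,2)$: the equation can be written $z_0z_2+cz_1^2$. The preimage is $\FF_1$, or two copies of $\FF_1$.
\item Type $(0,0,3)$: the equation can be written $z_2(l_0z_0+l_1z_1)$ with independent linear forms $l_i$. The preimage is $\FF_0\cup\FF_2$, glued along the diagonal of $\FF_0$.
\end{itemize}
Blow down one component of each reducible preimage, namely $\FF_2$ in the last case. The result is a $\PP^1$-bundle $P\to S'$. It is also a smooth family of Hirzebruch surfaces over $\PP^1$. Since $\FF_0$ does not deform to $\FF_1$, either every curve has type $(0,1,2)$ or none has.

If every curve has this type, $E'$ is filtered by line bundles $(\gamma_j,j)$, $j=0,1,2$, with $\sum\gamma_j=\alpha$. The bundle $(\gamma_0,0)$ is a quotient of $E'$, so $\gamma_0\geq0$ by semicontinuity. The coefficient of $z_0z_2$ vanishes nowhere, so $1-\alpha+\gamma_0+\gamma_2=0$, that is, $\gamma_1=1$. Thus $\epsilon=\gamma_1+2\gamma_2=2\alpha-1-2\gamma_0$.

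If every curve has type $(1,1,1)$, then $E'$ is a sum of line bundles $(\gamma,1)$ and $\epsilon=\alpha$.

Otherwise $P=\FF_n\times\PP^1$, and $X'$ is its blow-up along $3-\alpha$ curves in different fibers, one of which is a diagonal. A minimal section of $\FF_n\times\{\mathrm{pt}\}$ has anticanonical degree $2-n$, so it meets at most $1-n$ centers, as $X'$ is Fano. Some such section meets the diagonal, so $n=0$. Since the diagonal is ample in $\FF_0$, some such section would also meet any second center. Hence $\alpha=2$ and $A^3=48-10$, which gives $\epsilon=0$.

So $\epsilon$ is odd and less than $2\alpha$, or $\epsilon=\alpha$, or $(\alpha,\epsilon)=(2,0)$. With $\alpha\leq3$, the solutions are those listed.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{explicit}]
Since $H^1(\OO_X)=H^2(\OO_X)=0$, the deformations of $X\times\PP^j$ are the products of those of $X$ with $\PP^j$. So we may assume that $\dim X=3$. By section 5 we may assume that $r=4$. By Remark~\ref{data} and the last three propositions, only the cases listed in Propositions~\ref{cubic} and~\ref{conic} remain.

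In case (1) of Proposition~\ref{conic}, the linear system of $X$ in $\PP(E)$ contains the smooth divisor $yx_1+cx_2^2=0$, where $c$ is a general section of $(2-\alpha_1,0)$. It also contains $X/\{3,4\}$, which is therefore smoothable.

In the other cases we use a pair $I=\{i,j\}$ with $i\in B$ and $j\notin B$. By Remark~\ref{data} the three double surfaces of $X/I$ are ruled: the general curves of class $C_i$ on $S_{ij}$, and of class $C_l$ on $S_{jl}$ for $l\notin I$, deform to fibers $f$. Their invariants $(W^2,L\cdot f)$ are $(2+a_{ji},d_i)$ and $(a_{il}+a_{jl},d_l)$. This gives the following table, in which each $I$ is admissible.
\[
\begin{array}{l|c|ccc}
X&I&S_1&S_2&S_3\\ \hline
(\nu_i)=(2,1,1)&\{1,4\}&(0,3)&(0,3)&(0,3)\\
(\nu_i)=(3,1,0)&\{3,4\}&(0,3)&(-2,3)&(2,3)\\
\text{case (2)}&\{1,4\}&(0,2)&(0,2)&(0,1-\alpha_2)\\
\text{case (3), }(0,0)&\{2,4\}&(0,1)&(-2,2)&(2,2)\\
\text{case (3), }(0,2)\text{ or }(1,1)&\{2,3\}&(1,2)&(0,2)&(0,-2)\\
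\text{case (3), }(1,2)&\{2,3\}&(0,2)&(0,2)&(0,-2)
\end{array}
\]
Each row satisfies condition (c), with $b$ the value of $L\cdot f$ on $S_2$. A $(-1)$-curve disjoint from $W$ occurs only in the fifth row, and $L$ has degree $-1$ on it. So these threefolds are smoothable in stages.

The last case, $(\nu_i)=(2,2,0)$, is $X_\star$. Its only admissible sets are the pairs $\{i,4\}$. For $i=1,2$ the invariants are $(0,3),(-1,3),(1,3)$. Then $\ell=0$, and $L$ has degree $-3$ on the $(-1)$-curve of the third surface. For $i=3$ they are $(-1,3),(-1,3),(2,3)$. Then $L$ has bidegree $(3,-3)$ on the third surface and $n_2+n_3=1$, so (a), (b) and (c) all fail. Thus $X_\star$ is not smoothable in stages.

To smooth it, deform $E(-1)$ to the bundle with frame $x_1,x_2,x_3,y$ over $\mathbb A^1$ and frame $sx_1-t^2y$, $sx_2-tx_3$, $x_3/s$, $y/s$ at infinity. The global sections
\[
z_0=x_1,\quad z_1=sx_1-t^2y,\quad z_2=x_2,\quad z_3=sx_2-tx_3
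\]
trivialize it for $t\neq0$. The equation
\[
(sx_2-tx_3)(x_1x_3-tx_2y)+t\sum z_i^3=0
\]
defines $X_\star$ for $t=0$. Multiplied by $t$, it becomes $z_3(z_1z_2-z_0z_3)+t^2\sum z_i^3=0$. For general $t$ this is the product of $\PP^1$ and a smooth cubic surface.
\end{proof}

\section{Examples}

\begin{example}\label{ex}
Let $g$ be a smooth conic, and let $X$ be the divisor $gx_1x_2=0$ in $\PP_{\PP^2}(\OO y\oplus\OO(\nu_1)x_1\oplus\OO(\nu_2)x_2)$. Then $(n_1,n_2,n_3)=(-2\nu_1,-2\nu_2,4)$ and $L_3=\OO_{\PP^2}(2-\nu_1-\nu_2)$. For $(\nu_1,\nu_2)=(4,2)$ we have $L_3=\OO(-4)$, so every section of $T^1(X)$ vanishes on a component of $Z$. Nevertheless $gx_1x_2=t(yx_1+x_2^2)$ is a smoothing. For $(\nu_1,\nu_2)=(3,1)$ we have $L_3=\OO(-2)$, and $X$ is not smoothable by Theorem~\ref{explicit}.
\end{example}

The last construction uses a Fano manifold with an ample linear system all of whose members are singular, a phenomenon known from~\cite{HV11}.

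\begin{proof}[Proof of Theorem~\ref{high}]
Let $m=n-1$, and let $z_1,\dots,z_m,x,y,u,v$ be the coordinates of $\PP(1^m,2,3,7,11)$. The Fermat hypersurface $Y$ of degree $462$ misses the four singular points and is smooth. The monomials $xv,x^3u,x^5y,y^2u$ and $x^8,y^3u$ show that the base points of $|\OO_Y(13)|$ and $|\OO_Y(16)|$ satisfy $z=x=yu=0$. At such a point either $uv\neq0$ or $yv\neq0$, and the remaining variables are local coordinates. The monomials $xv$, $xu^2$ and $xyv$ provide linear terms there. By Bertini's theorem a general $X_1\in|\OO_Y(13)|$ is smooth and transversal to the smooth divisor $X_2=\{y=0\}$, and a general member of $|\OO_Y(16)|$ is smooth.

Thus $X=X_1\cup X_2$ is smoothable. It is Fano, with $-K_X=\OO(m-455)$. Its singular locus $Z$ is a complete intersection of degrees $13$ and $462$ in $\PP(1^m,2,7,11)$. The normal bundles of $Z$ are $\OO(13)$ and $\OO(3)$, and $L=\OO(16)$.

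Let $X^*$ be the divisor $x_1x_2=0$ in $\PP_Z(\OO\oplus\OO(-13)x_1\oplus\OO(-3)x_2)$. It has the same singular locus and normal bundles, and it is Fano because $m-455>13$. By Lemma~\ref{bundle}, the generic fiber of any deformation of $X^*$ is a conic bundle over a deformation $Z'$ of $Z$. Its conics have rank at least two, and its discriminant $\delta$ is a section of $\OO_{Z'}(16)$. Locally it is $w_1w_2=\delta w_0^2$, so it is singular over any point where $\delta$ vanishes to order two.

Since $H^1(\OO_Z(j))=0$ for all $j$, the graded ring of $Z$ deforms with $Z$. So $Z'$ is a complete intersection of the same degrees, and $\delta$ is a form of degree $16$. None of $12,13,15,16$ lies in the semigroup generated by $7$ and $11$. Hence all forms of degree $13$ or $16$ lie in $(x)+(z)^2$. In particular $Z'$ meets the line $z=x=0$, at a point $P$ where $uv\neq0$. Its equation of degree $13$ contains $xv$, so $x\in\fm_{Z',P}^2$. Therefore $\delta\in\fm_{Z',P}^2$, and $X^*$ is not smoothable.
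\end{proof}

\end{document}
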